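\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\M}{{\cal M}}
\newcommand{\F}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\es}{\varepsilon_\star}
\newcommand{\eH}{\varepsilon_{\rm H}}
\newcommand{\ue}{\underline{\epsilon}}
\newcommand{\qed}{\hfill$\square$}

\title{Testing convex hypotheses without the square root loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two hypotheses, each placing the parameter of a ``good'' observation scheme in a convex compact set. Goldenshluger, Juditsky and Nemirovski showed that when risk $\epsilon$ is achievable, convex optimization yields a test with risk at most $2\sqrt\epsilon$; restoring risk $\epsilon$ then takes about twice as many observations. We prove that in every good scheme one additional observation suffices for risk $O(\epsilon\ln(1/\epsilon))$, and that the factor 2 can be replaced with $1+o(1)$. For Gaussian, Poisson and Discrete schemes and all their direct products, we build a test with risk $\epsilon^{1-o(1)}$ which needs no additional observation. The tests are given by convex optimization, and the bounds do not depend on the dimension or on the hypotheses. Examples show that a loss of nearly logarithmic order cannot be avoided in comparisons with the hardest pair of simple hypotheses.
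\end{abstract}

\section{Introduction}

Suppose that we observe $\omega\sim P_\mu$ and must tell whether $\mu\in X$ or $\mu\in Y$, where $X$ and $Y$ are convex compact sets. Extending work of Le Cam and Birg\'e (see \cite{LC}), Goldenshluger, Juditsky and Nemirovski \cite{GJN} singled out a class of {\sl good} families $\{P_\mu\}$ for which this can be done by Convex Programming. The class contains (a) Gaussian distributions with fixed covariance, (b) vectors of independent Poisson variables, (c) distributions on a finite set, and (d) direct products of these. Their main theorem states that if some test has risk $\epsilon$, then the likelihood ratio test for the pair of largest Hellinger affinity has risk at most $2\sqrt{\epsilon(1-\epsilon)}$. In terms of sample size the loss is a factor $2+o(1)$ as $\epsilon\to0$, and this factor is inherited by later developments of the theory \cite{JN18,JN20}.

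Our aim is to remove the loss. With $L=\ln(1/\epsilon)$, suppose that risk $\epsilon$ is achievable with $K$ independent observations. We prove the following.
\begin{itemize}
\item In every good scheme, a likelihood ratio test found from one convex-concave saddle point problem has risk at most $4\epsilon\min\{K,e\lceil L\rceil\}$ with $K+1$ observations. It has risk at most $\epsilon$ with $\lceil(1+O(\ln L/L))(K+1)\rceil$ observations.
\item For (a), (b) and their products, this test has risk at most $4e\lceil L\rceil\epsilon$ with the original observations.
\item For all of (a)--(d), a test assembled from several convex programs has risk at most $\epsilon\exp\{C\sqrt{L\ln L}\}$ with the original observations, $C$ being an absolute constant.
\end{itemize}
For a single observation from an abstract good scheme outside (a)--(d), we do not improve the exponent $1/2$ of \cite{GJN}.

The first of our tests replaces the Hellinger affinity with Chernoff's \cite{Ch}. This idea is not new. For fixed convex sets of distributions and $K\to\infty$ it is known to give the best error exponent \cite{Bi,BHLP,MSW}, and it is used to design robust tests \cite{Gu1}. The closest work is that of Vera-Sig\"uenza and Esposito \cite{VE}. They bound, for every $K$, the errors of the test given by a R\'enyi projection of two convex sets of distributions, and find the exact exponent and polynomial prefactor for fixed sets with full support on a finite alphabet. Theorem \ref{th1}.i carries this construction over to good schemes.

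What we add is a comparison with the best test which is uniform over all problems. The asymptotic results do not provide one, since the risk may be small because a few observations are very informative. Known finite-sample converses to Chernoff's bound involve moments of, or bounds on, the log-likelihood ratio \cite{SGB,ZL,LK}. The distribution-free results for simple hypotheses \cite{PJL,KPJ} determine the sample size up to a constant factor, and the converse of \cite{KPJ}, like the classical one used in \cite{GJN}, contains the {\sl square} of an affinity. Our main tool, Lemma \ref{key}, squares the affinity of a single coordinate only. To our knowledge it is new even for two simple hypotheses.

Section \ref{sec2} contains the results on pairs of hypotheses, and section \ref{sec3} applies them to multiple hypotheses. In section \ref{sec4} we examine on three examples how much room for improvement remains. Proofs not given in the text are collected in the appendix.

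\section{Situation and main results}\label{sec2}

\subsection{Assumptions and goal}

Following \cite{GJN}, we call $\cO=((\Omega,P),\{p_\mu:\mu\in\M\},\F)$ a {\sl good observation scheme} if
\begin{enumerate}
\item $\M\subset{\mathbb R}^m$ is convex and relatively open;
\item $P$ is a $\sigma$-finite Borel measure with full support on a Polish space $\Omega$. The probability densities $p_\mu(\omega)$ w.r.t. $P$ are positive, are continuous in $(\mu,\omega)$, and have a common summable majorant when $\mu$ runs through a compact subset of $\M$;
\item $\F$ is a finite-dimensional space of continuous functions which contains the constants and all functions $\ln(p_\mu/p_\nu)$;
\item for each $\phi\in\F$, $F_\phi(\mu)=\ln\int e^{\phi}p_\mu\,dP$ is finite and concave in $\mu$.
\end{enumerate}
Nonempty convex compact sets $X,Y\subset\M$ define the hypotheses $H_X:\mu\in X$ and $H_Y:\mu\in Y$ on independent observations $\omega_1,\dots,\omega_K\sim p_\mu$. The {\sl risk} of a test is the supremum over $\mu$ of its probability to reject a true hypothesis. A test is {\sl simple}, with {\sl detector} $\phi\in\F$, if it accepts $H_X$ exactly when $\sum_k\phi(\omega_k)\ge0$.

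Our benchmark $\ue_K$ is the smallest $\epsilon$ such that for every $x\in X$ and $y\in Y$ some test, possibly randomized and depending on $x,y$, decides between $\mu=x$ and $\mu=y$ from $K$ observations with risk $\le\epsilon$. Clearly, no test of $H_X$ against $H_Y$ has risk below $\ue_K$. Our goal is to come close to this value.

For $s\in[0,1]$ and $z=[x;y]\in X\times Y$, put
\[
\psi(s;z)=\ln\int p_x^{1-s}p_y^{s}\,dP,\qquad \eH=\max_{z\in X\times Y}\exp\{\psi(1/2;z)\}.
\]
By \cite[Theorem 2.1 and section 2.4]{GJN}, the likelihood ratio test for a maximizing pair, which we call the {\sl Hellinger test}, has risk $\le\eH^K$ on $H_X,H_Y$, and
\begin{equation}\label{old}
\eH^{2K}\le4\epsilon(1-\epsilon)\quad\hbox{whenever }\ue_K\le\epsilon\le1/2 .
\end{equation}
Throughout the paper, $L=\ln(1/\epsilon)$.

\subsection{Main result}

\begin{theorem}\label{th1}
Let the observation scheme be good.

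{\rm (i)} The function $\psi$ is continuous, convex in $s$ and concave in $z$. It has a saddle point $(s_*,z_*=[x_*;y_*])$ ($\min$ in $s$, $\max$ in $z$) with $0<s_*<1$. Let
\[
\es=\exp\{\psi(s_*;z_*)\}\le\eH,\qquad \phi_*=\ln(p_{x_*}/p_{y_*}).
\]
For every $K$, the simple test with detector $\phi_*$ and $K$ observations has risk $\le\es^K$ on $H_X,H_Y$.

{\rm (ii)} Suppose that some test decides between $\mu=x_*$ and $\mu=y_*$ from $K$ observations with risk $\le\epsilon\le1/2$, as is the case when $\epsilon\ge\ue_K$. Then
\begin{equation}\label{main}
\es^{\,K+\lceil K/n\rceil}\le4n\,\epsilon(1-\epsilon),\qquad n=1,2,\dots
\end{equation}
In particular,
\begin{equation}\label{plusone}
\es^{\,K+1}\le4\epsilon\min\{K,\ e\lceil L\rceil\}.
\end{equation}

{\rm (iii)} If, in addition, $\epsilon\le e^{-3}$, the test with detector $\phi_*$ has risk $\le\epsilon$ with
\[
K^+=\left\lceil\frac{L+1}{L-\ln(4\lceil L\rceil)}\,(K+1)\right\rceil
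\]
observations.
\end{theorem}

\paragraph{Remarks.} The guarantee (\ref{old}) is the case $n=1$ of (\ref{main}). The case $n=K$ bounds the risk with the original $K$ observations by $(4K\epsilon)^{K/(K+1)}$. For $\epsilon=10^{-6}$ and large $K$, the ratio of sample sizes guaranteed by (\ref{main}) is about $2.22$ with $n=1$ and about $1.50$ with $n=9$.

The theorem also locates the smallest sample size $K^*(\epsilon)$ for which any test attains risk $\epsilon\le e^{-3}$. If $\es<1$, then by (\ref{cbound}) below
\[
\frac{L-\ln(4\lceil L\rceil)}{(1+1/L)\ln(1/\es)}-1\ \le\ K^*(\epsilon)\ \le\ \left\lceil\frac{L}{\ln(1/\es)}\right\rceil .
\]

\subsection{Basic examples}

The following three schemes and their direct products are good \cite[sections 2.3, 2.4]{GJN}.

\subsubsection{Gaussian and Poisson observation schemes}

In the Gaussian scheme $\omega\sim{\cal N}(\mu,\Sigma)$ with known $\Sigma\succ0$. In the Poisson scheme $\omega$ has independent entries $\omega_i\sim{\rm Poisson}(\mu_i)$, $\mu_i>0$. The function $\psi(s;z)$ equals, respectively,
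\[
-\frac{s(1-s)}2(x-y)^T\Sigma^{-1}(x-y)\qquad\hbox{and}\qquad-\sum_i\left[(1-s)x_i+sy_i-x_i^{1-s}y_i^s\right].
\]
Both schemes are {\sl divisible}. For every $n$, the observation is distributed as the sum of $n$ independent pieces, with law ${\cal N}(\mu/n,\Sigma/n)$ or with Poisson intensities $\mu/n$. Each piece has $\psi/n$ in the role of $\psi$, and the likelihood ratio of the pieces equals that of their sum. This makes the additional observation in (\ref{plusone}) unnecessary.

\begin{proposition}\label{prPoi}
Let $\cO$ be a direct product of Gaussian and Poisson schemes, and let $\ue_1\le\epsilon\le1/2$. Then the simple test with detector $\phi_*$ and a single observation has risk at most $\es\le4e\lceil L\rceil\epsilon$.
\end{proposition}

In the purely Gaussian case the test is known to be exactly minimax \cite[section 2.3.1]{GJN}, so the interest of the proposition lies in the Poisson case, which includes the tomography model of \cite{GJN}. For two simple Poisson hypotheses with proportionally growing intensities, Abbe and Sandon \cite{AS} obtained such a comparison with a power of the logarithm that grows with the dimension.

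\subsubsection{Discrete observation scheme}

Here $\Omega=\{1,\dots,m\}$, $\mu$ is a positive probability vector, $\F$ consists of all functions on $\Omega$, and $\psi(s;z)=\ln\sum_ix_i^{1-s}y_i^s$. An observation cannot be divided, and $\es^K$ can indeed be of order $\epsilon^{K/(K+1)}$ (section \ref{sec4}). To do better with the same observations we need another test.

\subsection{Direct products}\label{secprod}

Let $\cO$ be a direct product of any number of Gaussian, Poisson and Discrete factors. Thus $\omega$ has independent components, each governed by its own part of $\mu$. The sets $X,Y$ are arbitrary convex compact sets of parameters and may couple the factors. In particular, stationary repeated observations correspond to identical factors and ``diagonal'' $X,Y$. We treat the whole of $\omega$ as one observation and write $\ue=\ue_1$.

\paragraph{The test.} The function $H(z)=-\psi(1/2;z)$ is convex and is a sum of nonnegative contributions of the factors. Let $z^\circ$ minimize it on $X\times Y$, and set
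\[
T=\lceil2H(z^\circ)\rceil+2,\qquad b=\sqrt{T\ln T},\qquad W=\{z\in X\times Y:H(z)\le T\}.
\]
Let $X'\subset X$ and $Y'\subset Y$ be the two projections of $W$.

Call a factor {\sl heavy} if it is Discrete and contributes more than $b$ to $H(z^\circ)$. The heavy factors form blocks $1,\dots,d$, with observations $\omega_k$ and parameters $x_k,y_k$. All other factors together form block $0$, with observation $\omega_0$ (a constant if there are none). We write $p_{k,x}$, $\psi_k$, $H_k$ for the entities associated with block $k$, and put
\[
A_k(t;z)=\int\min\left[e^{-t/2}p_{k,x},\,e^{t/2}p_{k,y}\right].
\]
For each integer $t\in[-T,T]$ we build sets $S_{kt}$. Informally, $\omega_k\in S_{kt}$ means that block $k$ gives evidence of strength at least $t$ in favor of $H_X$.
\begin{itemize}
\item[A.] Find a saddle point $(s,[x;y])$ of the problem
\begin{equation}\label{a0}
\ln a_0(t)=\min_{0\le s\le1}\ \max_{z\in X\times Y}\left[\psi_0(s;z)+(s-1/2)t\right].
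\end{equation}
Let $S_{0t}=\{\omega_0:\ln(p_{0,x}/p_{0,y})(\omega_0)\ge t\}$ if $0<s<1$. Let $S_{0t}$ be empty if $s=0$, and the entire space if $s=1$.
\item[B.] For $1\le k\le d$, find an optimal $f$, with entries in $[0,1]$, in the bilinear problem
\begin{equation}\label{ak}
a_k(t)=\min_f\max_{z\in X'\times Y'}\sum_i\left[e^{-t/2}x_{ki}(1-f_i)+e^{t/2}y_{ki}f_i\right]=\max_{z\in X'\times Y'}A_k(t;z),
\end{equation}
and let $S_{kt}=\{i:f_i\ge1/2\}$. The second equality is the minimax theorem; this is the classical one-observation test between convex sets \cite{LC}.
\item[C.] For $1\le k\le d$, form the convex compact sets
\[
X_{kt}=\Big\{x\in X:\sum_{i\notin S_{kt}}x_{ki}\ge3e^{t/2}a_k(t)\Big\},\quad
Y_{kt}=\Big\{y\in Y:\sum_{i\in S_{kt}}y_{ki}\ge3e^{-t/2}a_k(t)\Big\}.
\]
For those which are nonempty, build the Hellinger tests of $X_{kt}$ against $Y$ and of $X$ against $Y_{kt}$, based on the whole of $\omega$. We call them {\sl screening tests}.
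\end{itemize}
The test $\cT$ follows the first of the rules below that gives an answer.
\begin{enumerate}
\item If a screening test accepts some $X_{kt}$, accept $H_X$. Otherwise, if a screening test accepts some $Y_{kt}$, accept $H_Y$.
\item If $\omega_k\in S_{kT}$ for some $k\ge0$, accept $H_X$. Otherwise, if $\omega_k\notin S_{k,-T}$ for some $k\ge0$, accept $H_Y$.
\item Let $\tau_k$ be the largest $t$ with $\omega_k\in S_{kt}$. Accept $H_X$ if $\sum_{k=0}^d\tau_k\ge0$, and $H_Y$ otherwise.
\end{enumerate}

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that, in the situation of this section, the following holds whenever $\ue\le\epsilon\le e^{-3}$.

{\rm (i)} The risk of $\cT$ on $H_X,H_Y$ is at most
\begin{equation}\label{prodbound}
\epsilon\exp\{C\sqrt{L\ln L}\}.
\end{equation}
Building $\cT$ requires solving $O(\ln^{3/2}(1/\ue))$ convex or convex-concave problems.

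{\rm (ii)} For stationary repeated Discrete observations, the bound {\rm (\ref{prodbound})} is also attained by a simple test.
\end{theorem}

\paragraph{Remark.} Thus the logarithm of the minimax risk is $(1+o(1))\ln\ue$ as $\ue\to0$, uniformly over all product schemes and all convex hypotheses. This holds although a least favorable pair need not exist (see, e.g., \cite{Gu2}). We have not optimized $C$, and with the value given by the proof, (\ref{prodbound}) improves on $2\sqrt\epsilon$ only for very small $\epsilon$.

\section{Multiple hypotheses case}\label{sec3}

Let $X_1,\dots,X_M$ be nonempty convex compact sets of parameters of a good scheme, each assigned a color. Given observations with $\mu\in\bigcup_iX_i$, we want the color of the set containing $\mu$. We use the pairwise aggregation of \cite[section 3]{GJN}: run a test for every pair of sets of different colors, and output the color of a set which wins all its tests, if there is one. Two such winners necessarily have the same color.

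\begin{proposition}\label{prmult}
Suppose that some procedure recovers the color from $\bar K$ observations with error probability $\le\epsilon\le e^{-3}$. Then aggregating the tests of Theorem \ref{th1} does the same with any number of observations
\[
K\ge\frac{(1+1/L)\ln(M/\epsilon)}{L-\ln(4\lceil L\rceil)}\,(\bar K+1).
\]
For the schemes of section \ref{secprod}, aggregating the tests of Theorem \ref{th2} gives error probability $\le M\epsilon\exp\{C\sqrt{L\ln L}\}$ with the original $\bar K$ observations.
\end{proposition}
{\small\begin{quotation}
Indeed, every pair of sets of different colors has $\ue_{\bar K}\le\epsilon$. By (\ref{cbound}), its test from Theorem \ref{th1} has risk $\le\epsilon/M$ with $K$ observations. Its test from Theorem \ref{th2} obeys (\ref{prodbound}). A set containing $\mu$ takes part in fewer than $M$ tests, and the union bound applies.
\end{quotation}}
The requirement in \cite[Proposition 3.4]{GJN} is $K\ge2\bar K\ln(M/\epsilon)/(L-\ln4)$, which is about twice as large when $\bar K$ and $L$ are large.

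\section{Case studies}\label{sec4}

\subsection{Two simple hypotheses}

The bounds on $\es$ are sharp up to absolute constants already when $X$ and $Y$ are singletons.

\begin{proposition}\label{prsharp}
{\rm (i)} For every $K$ and all small enough $\epsilon$, there are two distributions on $\{1,2\}$ with $\ue_K\le\epsilon$ and $\es^{K+1}\ge2K\epsilon$.

{\rm (ii)} For the scalar Poisson scheme with $X=\{\epsilon\}$ and $Y=\{L\}$, one has $\ue_1\le\epsilon$ and $\es\ge(e-o(1))L\epsilon$ as $\epsilon\to0$.
\end{proposition}

Hence the exponent $K+1$ in (\ref{plusone}) cannot be lowered for any $K$, and the factor $4K$ is within a factor 2 of the best possible. These statements concern the computable risk bound $\es$. The next one concerns the actual risk of all tests.

\subsection{Composite hypotheses are harder than their hardest pair}

\begin{proposition}\label{prgap}
Let $K\ge2$ and $0<\gamma<1-1/K$. For arbitrarily small $\epsilon$, there are convex compact sets $X,Y$ in a Discrete scheme such that $\ue_K\le\epsilon$, while every test of $H_X$ against $H_Y$ from $K$ observations has risk at least $\epsilon L^\gamma$.
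\end{proposition}

So, whatever the test, the factor $\exp\{C\sqrt{L\ln L}\}$ in (\ref{prodbound}) cannot be replaced with a constant, nor with $L^\gamma$ for any $\gamma<1$. We do not know whether some power of $L$ suffices.

{\small
\begin{thebibliography}{99}
\bibitem{AS} E. Abbe, C. Sandon. Community detection in general stochastic block models: fundamental limits and efficient recovery algorithms. arXiv:1503.00609, 2015.
\bibitem{Bi} L. Birg\'e. Vitesses maximales de d\'ecroissance des erreurs et tests optimaux associ\'es. {\it Z. Wahrsch. Verw. Gebiete} 55, 1981.
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart. {\it Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BHLP} F. Brand\~ao, A. Harrow, J. Lee, Y. Peres. Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements. {\it IEEE Trans. Inform. Theory} 66, 2020.
\bibitem{Ch} H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. {\it Ann. Math. Statist.} 23, 1952.
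\bibitem{GJN} A. Goldenshluger, A. Juditsky, A. Nemirovski. Hypothesis testing by convex optimization. {\it Electron. J. Statist.} 9, 2015. arXiv:1311.6765.
\bibitem{Gu1} G. G\"ul. From asymptotic to finite-sample minimax robust hypothesis testing. arXiv:2602.19803, 2026.
\bibitem{Gu2} G. G\"ul. A structural separation between Chernoff and convex-order optimality in robust testing. arXiv:2606.10977, 2026.
\bibitem{JN18} A. Juditsky, A. Nemirovski. Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355, 2018.
\bibitem{JN20} A. Juditsky, A. Nemirovski. {\it Statistical Inference via Convex Optimization}. Princeton University Press, 2020.
\bibitem{KPJ} H. Kazemi, A. Pensia, V. Jog. The sample complexity of distributed simple binary hypothesis testing under information constraints. arXiv:2506.13686, 2025.
\bibitem{LC} L. Le Cam. {\it Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.
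\bibitem{LK} V. Lungu, I. Kontoyiannis. Finite-sample expansions for the optimal error probability in asymmetric binary hypothesis testing. arXiv:2404.09605, 2024.
\bibitem{MSW} M. Mosonyi, Z. Szil\'agyi, M. Weiner. On the error exponents of binary state discrimination with composite hypotheses. {\it IEEE Trans. Inform. Theory} 68, 2022.
\bibitem{PJL} A. Pensia, V. Jog, P.-L. Loh. The sample complexity of simple binary hypothesis testing. arXiv:2403.16981, 2024.
\bibitem{SGB} C. Shannon, R. Gallager, E. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels, I. {\it Information and Control} 10, 1967.
\bibitem{VE} E. Vera-Sig\"uenza, A. R. Esposito. Finite sample bounds for composite hypothesis testing. arXiv:2608.28068, 2026.
\bibitem{ZL} Z. Zhou, P. Li. Non-asymptotic Chernoff lower bound and its application to community detection in stochastic block model. arXiv:1812.11269.
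\end{thebibliography}}

\appendix
\section{Proofs}

\subsection{A converse to Chernoff's bound}

Let $p=p_1\otimes\dots\otimes p_n$ and $q=q_1\otimes\dots\otimes q_n$ be products of positive probability densities. Put $\rho_j(s)=\int p_j^{1-s}q_j^s\in(0,1]$ and $\rho(s)=\prod_j\rho_j(s)$.

\begin{lemma}\label{key}
Let a test, possibly randomized, err with probability $\alpha\le1/2$ under $p$ and $\beta\le1/2$ under $q$. Then for some $s\in[0,1]$
\[
\rho(s)\le4\,[\alpha(1-\alpha)]^{1-s}\,[\beta(1-\beta)]^{s}\sum_{j=1}^n\frac1{\rho_j(s)}.
\]
\end{lemma}
{\bf Proof.} Attaching the randomization to the first coordinate does not change $\rho_1$, so we may assume the test deterministic. Let $f$ be the indicator of accepting $p$. Let $\omega^{(j)}$ be $\omega$ with its $j$-th coordinate replaced by $\omega_j'$, and let
\[
D_j=\{(\omega,\omega_j'):f(\omega)=1,\ f(\omega^{(j)})=0\}.
\]
Under any product density $r=r_1\otimes\dots\otimes r_n$, conditioning on the coordinates other than the $j$-th gives
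\[
v_j(r):=\int_{D_j}r\otimes r_j=\bE_r\Var_r(f\mid\omega_i,\ i\ne j).
\]
The law of total variance and the Efron--Stein inequality \cite[Theorem 3.1]{BLM} say, respectively, that
\begin{equation}\label{ES}
\max_jv_j(r)\le\Var_rf\le\sum_jv_j(r).
\end{equation}
Take $r=p^{1-s}q^s/\rho(s)$, which is a product density. By dominated convergence, $\bE_rf$ is continuous in $s$. It equals $1-\alpha\ge1/2$ at $s=0$ and $\beta\le1/2$ at $s=1$. Choose $s$ with $\bE_rf=1/2$, so that $\Var_rf=1/4$. By H\"older's inequality and the left inequality in (\ref{ES}),
\[
\rho(s)\rho_j(s)v_j(r)=\int_{D_j}(p\otimes p_j)^{1-s}(q\otimes q_j)^s\le v_j(p)^{1-s}v_j(q)^s\le[\alpha(1-\alpha)]^{1-s}[\beta(1-\beta)]^s.
\]
Divide by $\rho_j(s)$, sum over $j$, and use the right inequality in (\ref{ES}). \qed

\begin{lemma}\label{keyt}
If $\rho_j(s)\ge\kappa$ for all $j$ and $s$, then for every real $t$
\[
A:=\int\min[e^{-t/2}p,\,e^{t/2}q]\ \ge\ \frac{\kappa}{4n}\,\min_{0\le s\le1}e^{(s-1/2)t}\rho(s).
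\]
\end{lemma}
{\bf Proof.} Let $\alpha,\beta$ be the error probabilities of the test accepting $p$ when $p\ge e^tq$. Then $A=e^{-t/2}\alpha+e^{t/2}\beta$. If $\alpha>1/2$, then $A\ge e^{-t/2}/2$, and it suffices to look at $s=0$ (note that $\kappa\le1$). If $\beta>1/2$, look at $s=1$. Otherwise Lemma \ref{key} provides $s$ with
\[
e^{(s-1/2)t}\rho(s)\le\frac{4n}\kappa(e^{-t/2}\alpha)^{1-s}(e^{t/2}\beta)^s\le\frac{4n}\kappa A.\eqno{\square}
\]

\subsection{Proofs of Theorem \ref{th1} and Proposition \ref{prPoi}}

\paragraph{1$^0$.} The function $\psi$ is continuous by dominated convergence and convex in $s$ by H\"older's inequality. It vanishes at $s=0$ and $s=1$. Hence
\begin{equation}\label{half}
2\psi(1/2;z)\le\psi(s;z)\le0 .
\end{equation}
For the left inequality, write $1/2$ as a convex combination of $s$ and an endpoint of $[0,1]$, with weight at least $1/2$ on $s$.

Fix $s\in(0,1)$ and let $G(\phi;x,y)=(1-s)F_{-s\phi}(x)+sF_{(1-s)\phi}(y)$. Since
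\[
p_x^{1-s}p_y^s=(e^{-s\phi}p_x)^{1-s}(e^{(1-s)\phi}p_y)^s,
\]
H\"older's inequality gives $\psi(s;z)\le G(\phi;x,y)$, with equality at $\phi=\ln(p_x/p_y)\in\F$. So $\psi(s;\cdot)$ is a minimum of concave functions and is concave.

A continuous convex-concave function on a product of convex compact sets has a saddle point. If $s_*\in\{0,1\}$, the saddle value is $0$, so $\psi(\cdot;z_*)\equiv0$, and $(1/2,z_*)$ is a saddle point as well. The inequality $\es\le\eH$ is clear.

\paragraph{2$^0$.} Let $s\in(0,1)$, let $[\bar x;\bar y]$ maximize $\psi(s;\cdot)$ on $X\times Y$ with value $\bar\psi$, and let $\bar\phi=\ln(p_{\bar x}/p_{\bar y})$. We claim that
\begin{equation}\label{mom}
F_{-s\bar\phi}(x)\le\bar\psi\quad\forall x\in X,\qquad F_{(1-s)\bar\phi}(y)\le\bar\psi\quad\forall y\in Y.
\end{equation}
For $x\in X$ and $0<\lambda<1$, put $x_\lambda=(1-\lambda)\bar x+\lambda x$ and $\phi_\lambda=\ln(p_{x_\lambda}/p_{\bar y})$. By 1$^0$,
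\[
\bar\psi\ge G(\phi_\lambda;x_\lambda,\bar y)\ge(1-\lambda)G(\phi_\lambda;\bar x,\bar y)+\lambda G(\phi_\lambda;x,\bar y)\ge(1-\lambda)\bar\psi+\lambda G(\phi_\lambda;x,\bar y).
\]
Thus $G(\phi_\lambda;x,\bar y)\le\bar\psi$. As $\lambda\to0$, $\phi_\lambda\to\bar\phi$ pointwise, and Fatou's lemma gives $G(\bar\phi;x,\bar y)\le\bar\psi$. Since $F_{(1-s)\bar\phi}(\bar y)=\bar\psi$, the first inequality in (\ref{mom}) follows. The second is symmetric.

By Markov's inequality, the test with detector $\phi_*$ errs with probability at most $\exp\{KF_{-s_*\phi_*}(x)\}$ under $x\in X$, and at most $\exp\{KF_{(1-s_*)\phi_*}(y)\}$ under $y\in Y$. By (\ref{mom}) both are $\le\es^K$, which proves (i).

\paragraph{3$^0$.} Split the $K$ observations into at most $n$ groups of size at most $\lceil K/n\rceil$, and apply Lemma \ref{key} to the pair $z_*$ with the groups as coordinates. For some $s$ we get
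\[
\exp\{(K+\lceil K/n\rceil)\psi(s;z_*)\}\le4n\epsilon(1-\epsilon).
\]
The saddle point property gives $\psi(s;z_*)\ge\ln\es$, and (\ref{main}) follows.

The choice $n=K$ gives $\es^{K+1}\le4K\epsilon$. The choice $n=\lceil L\rceil$ gives
\begin{equation}\label{nL}
\es^{K+1+K/L}\le4\lceil L\rceil\epsilon .
\end{equation}
If $\es^K>\epsilon$, then $\es^{K/L}>1/e$, and (\ref{nL}) yields the other bound in (\ref{plusone}). If $\es^K\le\epsilon$, that bound is trivial. This proves (ii).

Taking logarithms in (\ref{nL}), we obtain
\begin{equation}\label{cbound}
(K+1)(1+1/L)\ln(1/\es)\ge L-\ln(4\lceil L\rceil).
\end{equation}
The right hand side is positive for $L\ge3$. Hence $K^+\ln(1/\es)\ge L$, which proves (iii).

\paragraph{4$^0$.} In the situation of Proposition \ref{prPoi}, represent $\omega$ as a sum of $n=\lceil L\rceil$ independent identically distributed pieces. A test based on $\omega$ is a test based on the pieces, so Lemma \ref{key} gives $\es^{1+1/n}\le4n\epsilon$ as in 3$^0$. Either $\es\le\epsilon$ or $\es^{1/n}>1/e$, and in both cases $\es\le4en\epsilon$. \qed

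\subsection{Proof of Theorem \ref{th2}}

\paragraph{1$^0$.} The bound (\ref{prodbound}) equals $\exp\{-L(1-C\sqrt{\ln L/L})\}$. Once it is below 1 at some $L\ge3$, it decreases as $L$ grows. So it suffices to treat $\epsilon=\ue$. The properties of the Hellinger test give $\epsilon\le e^{-H(z^\circ)}\le2\sqrt\epsilon$. Also $db\le H(z^\circ)\le T/2$. Therefore
\begin{equation}\label{param}
3\le L\le T\le3L,\qquad d\le T/(2b),\qquad 1+T/(2b)\le T,\qquad\ln T\le b .
\end{equation}
In particular, the number of problems solved, at most $1+(2T+1)(1+3d)$, is $O(L^{3/2})$.

From (\ref{a0}) and (\ref{ak}), $0<a_k(t)\le e^{-|t|/2}$ for all $k,t$. For all $x\in X$ and $y\in Y$,
\begin{equation}\label{err0}
P_x\{\omega_0\notin S_{0t}\}\le e^{t/2}a_0(t),\qquad P_y\{\omega_0\in S_{0t}\}\le e^{-t/2}a_0(t).
\end{equation}
When $0<s<1$ in step A, this follows from Markov's inequality and (\ref{mom}) applied to block 0, which is a good scheme. When $s=0$ or $s=1$, it holds because $a_0(t)=e^{-t/2}$ or $a_0(t)=e^{t/2}$, respectively.

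For $k\ge1$, (\ref{ak}) implies $\sum_{i\notin S_{kt}}x_{ki}\le2e^{t/2}a_k(t)$ on $X'$ and $\sum_{i\in S_{kt}}y_{ki}\le2e^{-t/2}a_k(t)$ on $Y'$. Hence $X_{kt}$ does not meet $X'$, and $Y_{kt}$ does not meet $Y'$. It follows that $H>T$ on $X_{kt}\times Y$ and on $X\times Y_{kt}$, so every screening test has risk $\le e^{-T}\le\epsilon$.

\paragraph{2$^0$.} For $u=(u_0,\dots,u_d)\in\{-T,\dots,T\}^{d+1}$ write $U=\sum_ku_k$, and let
\[
\Gamma=\max_u\ e^{-|U|/2}\prod_{k=0}^da_k(u_k).
\]
We claim that the risk of $\cT$ is at most
\begin{equation}\label{risk}
(d+1)(2T+4)\epsilon+(6eT)^{d+1}\Gamma .
\end{equation}
Let the true parameter be $x\in X$. Rule 1 accepts $H_Y$ only if a screening test of $X$ against some $Y_{kt}$ errs, which has probability $\le d(2T+1)\epsilon$. If $x$ belongs to some $X_{kt}$, rules 2 and 3 are reached only when the screening test of this set errs. This has probability $\le\epsilon$, and we are done. Otherwise, in view of (\ref{err0}),
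\[
P_x\{\omega_k\notin S_{kt}\}\le3e^{t/2}a_k(t)\quad\hbox{for all }t\hbox{ and }0\le k\le d.
\]
Taking $t=-T$, we see that rule 2 errs with probability $\le3(d+1)\epsilon$.

If rule 3 is reached, then $-T\le\tau_k<T$ and $\omega_k\in S_{k,\tau_k}\setminus S_{k,\tau_k+1}$ for all $k$. If it errs, the vector with entries $u_k=\tau_k+1$ has $U\le d$. There are at most $(2T)^{d+1}$ such vectors. Since the blocks are independent, each occurs with probability at most
\[
\prod_kP_x\{\omega_k\notin S_{k,u_k}\}\le3^{d+1}e^{U/2}\prod_ka_k(u_k)\le3^{d+1}e^d\,\Gamma .
\]
Summing up gives (\ref{risk}) under $x$.

Under $y\in Y$, rules 1 and 2 are treated in the same way. For $y$ outside all $Y_{kt}$, an error of rule 3 means that $u_k=\tau_k$ has $U\ge0$. Each such vector occurs with probability at most
\[
\prod_kP_y\{\omega_k\in S_{k,u_k}\}\le3^{d+1}e^{-U/2}\prod_ka_k(u_k)\le3^{d+1}\Gamma,
\]
and (\ref{risk}) follows again.

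\paragraph{3$^0$.} We now prove that
\begin{equation}\label{Gamma}
\Gamma\le4e^{8b}(2e^2T)^{d+1}\epsilon .
\end{equation}
Fix a maximizing $u$. We may assume $a_0(u_0)\ge e^{-T}$, since otherwise $\Gamma\le\epsilon$. We shall build one pair $z$ which is nearly the hardest for all blocks at once.

Let $z^0$ be the $z$-component of the saddle point in (\ref{a0}) with $t=u_0$. Then
\begin{equation}\label{z0}
\psi_0(s;z^0)+(s-1/2)u_0\ge\ln a_0(u_0)\quad\forall s\in[0,1],
\end{equation}
and in particular $H_0(z^0)\le T$.

For $k\ge1$, let $[x;y]\in X'\times Y'$ maximize $A_k(u_k;\cdot)$. There are $x',y'$ such that $[x;y']$ and $[x';y]$ belong to $W$. The midpoint $z^k$ of these two points lies in $W$, and its probability vectors in block $k$ dominate $x_k/2$ and $y_k/2$ entrywise. Hence $A_k(u_k;z^k)\ge a_k(u_k)/2$.

By (\ref{param}), the point
\[
z=\Big(1-\frac{d+1}T\Big)z^0+\frac1T\left(z^\circ+z^1+\dots+z^d\right)
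\]
is a convex combination and belongs to $X\times Y$. It has four properties.
\begin{itemize}
\item[(a)] $A_k(u_k;z)\ge a_k(u_k)/(2T)$ for $k\ge1$, because $z\ge z^k/T$ entrywise in every Discrete factor.
\item[(b)] Every Discrete factor of block 0 contributes at most $b+\ln T\le2b$ to $H(z)$, because it is not heavy and $z\ge z^\circ/T$ there.
\item[(c)] $H_0(z)\le T$, by convexity and since $H_0\le H\le T$ on $W$.
\item[(d)] $\psi_0(s;z)\ge\psi_0(s;z^0)-2(d+1)$ for all $s$, because $\psi_0(s;\cdot)$ is concave, is nonpositive, and is $\ge-2T$ on $W$ by (\ref{half}).
\end{itemize}
Divide each Gaussian and Poisson factor into pieces contributing at most $2b$ each to $H_0(z)$. This changes neither $\psi_0$ nor $A_0$, as the likelihood ratio is unchanged. Collect these pieces and the Discrete factors of block 0 into groups, closing a group as soon as its total contribution reaches $2b$. By (b), every group contributes at most $4b$. By (c), there are at most $1+T/(2b)\le T$ groups.

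In view of (\ref{half}), Lemma \ref{keyt} applies to the groups with $\kappa=e^{-8b}$. Together with (d) and (\ref{z0}), it gives
\begin{equation}\label{A0}
A_0(u_0;z)\ge\frac{e^{-8b-2(d+1)}}{4T}\,a_0(u_0).
\end{equation}
Finally, write $z=[x;y]$. A product of minima does not exceed the minimum of the products, so
\[
\prod_{k=0}^dA_k(u_k;z)\le\int\min[e^{-U/2}p_x,e^{U/2}p_y]\le e^{|U|/2}\int\min[p_x,p_y]\le2e^{|U|/2}\epsilon .
\]
The last step holds because $\int\min[p_x,p_y]$ is the smallest possible sum of the two error probabilities. Combining this with (a) and (\ref{A0}) yields (\ref{Gamma}).

\paragraph{4$^0$.} By (\ref{risk}) and (\ref{Gamma}), the risk of $\cT$ is at most
\[
\epsilon\left[(d+1)(2T+4)+4e^{8b}(12e^3T^2)^{d+1}\right].
\]
By (\ref{param}), $(d+1)\ln T\le3b/2$ and $b=O(\sqrt{L\ln L})$. This proves (i).

\paragraph{5$^0$.} With $K$ stationary Discrete observations, either no factor is heavy or all are. In the first case the simple test of Theorem \ref{th1} has risk at most $a_0(0)\le\Gamma$, and (\ref{Gamma}) applies.

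In the second case $\psi_0\equiv0$. Choosing $s=1/2$ in step A for $t=0$, we get $\tau_0=0$, and block 0 never triggers rule 2. The constraint defining $W$ was used only in (c), in (d) and for the screening tests. Now take $W=X\times Y$ instead. Then (c) and (d) are trivial and all $X_{kt},Y_{kt}$ are empty, so the proof remains valid and rule 1 is void. By symmetry, $S_{kt}=S_t$ can be chosen independent of $k\ge1$. Rules 2 and 3 then define the simple test with the detector
\[
\phi(i)=\begin{cases}K^2T,&i\in S_T,\\ \max\{t:i\in S_t\},&i\in S_{-T}\setminus S_T,\\ -KT,&\hbox{otherwise}.\end{cases}
\]
This proves (ii). \qed

\subsection{Proof of Proposition \ref{prsharp}}

\paragraph{1$^0$.} Let $\delta=\epsilon^{1/K}$, $\nu=\epsilon/K\le\delta$, $x=(1-\nu,\nu)$ and $y=(\delta,1-\delta)$. The test accepting $x$ exactly when all $K$ observations equal 1 has risk $\le\epsilon$.

Define $\theta\in(0,1)$ by $\delta^\theta=\nu^{1-\theta}$. Then $\delta^{(K+1)\theta}=\epsilon K^{\theta-1}$, and $\theta\to K/(K+1)$ as $\epsilon\to0$. By the weighted arithmetic-geometric mean inequality, for all $s$
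\[
e^{\psi(s;z)}\ge(1-\delta)(\delta^s+\nu^{1-s})\ge(1-\delta)\,\theta^{-\theta}(1-\theta)^{\theta-1}\delta^\theta .
\]
Since $(1+1/K)^{K+1}>e$ and $(\ln K)/(K+1)<0.28$, we get
\[
\liminf_{\epsilon\to0}\es^{K+1}/\epsilon\ge K(1+1/K)^{K+1}K^{-1/(K+1)}>e^{0.72}K>2K .
\]

\paragraph{2$^0$.} In the Poisson example, the test accepting $H_X$ exactly when $\omega=0$ has error probabilities $1-e^{-\epsilon}\le\epsilon$ and $e^{-L}=\epsilon$. Put $r=1-s$ and $\Lambda=L+\ln L$. Minimizing over all real $r$, we obtain
\[
\psi(s;z)\ge-\epsilon-L+rL+Le^{-r\Lambda}\ge-\epsilon-L+\frac L\Lambda(1+\ln\Lambda)=-L+\ln L+1+o(1).\eqno{\square}
\]

\subsection{Proof of Proposition \ref{prgap}}

\paragraph{1$^0$.} For a large integer $N$, let
\[
J=\{-N,\dots,N\},\qquad R=N^{1-1/K},\qquad Q=(3N^2)^K,\qquad\eta=Q^{-N-1}.
\]
Let $\Omega$ consist of $J$ and two extra points. For a probability vector $w$ on $J$, put
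\[
x_j=\eta Q^j,\qquad y^w_j=\eta Rw_jQ^{-j},\qquad j\in J.
\]
The remaining mass of $x$ goes to the first extra point, and that of $y^w$ to the second. The sets $X=\{x\}$ and $Y=\{y^w\}_w$ are convex and compact. We deal with their zero entries in 4$^0$.

A sample containing an extra point is impossible under one of the hypotheses. A sample $(j_1,\dots,j_K)\in J^K$ with sum $\sigma$ has probability $\eta^KQ^\sigma$ under $x$, and $\eta^KR^KQ^{-\sigma}\prod_kw_{j_k}$ under $y^w$.

\paragraph{2$^0$.} Fix $w$ and sum the smaller of these two probabilities over all samples. The samples with $\sigma\ne0$ contribute at most $(3N)^K\eta^KR^K/Q\le\eta^K$. For $\sigma=0$, the arithmetic-geometric mean inequality gives
\[
\min\Big[1,R^K\prod_kw_{j_k}\Big]\le R^{K-1}\prod_kw_{j_k}^{1-1/K}\le\frac{R^{K-1}}K\sum_{i=1}^K\prod_{k\ne i}w_{j_k}.
\]
Any $K-1$ entries of a zero-sum sample determine the remaining one, so these samples contribute at most $\eta^KR^{K-1}$. Thus the likelihood ratio test of $x$ against $y^w$ has risk at most $2\eta^KR^{K-1}$.

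\paragraph{3$^0$.} Consider any test of $H_X$ against $H_Y$. Suppose it accepts $H_X$ with probability $\ge1/2$ at some zero-sum sample. Taking as $w$ the empirical distribution of this sample, we see that its risk is at least $\frac12(\eta R/K)^K$.

Otherwise the test rejects $H_X$ with probability $\ge1/2$ at every zero-sum sample. There are at least $(N/K)^{K-1}\ge(R/K)^K$ such samples, as the first $K-1$ entries can be any integers in $[0,N/K]$. So its risk is again at least $\frac12(\eta R/K)^K$.

\paragraph{4$^0$.} Mix $x$ and all $y^w$ with the uniform distribution on $\Omega$, giving the latter weight $\lambda>0$. All entries become positive, convexity is preserved, and the error probabilities of every test change by at most $K\lambda$. Put $\epsilon=3\eta^KR^{K-1}$. For small $\lambda$ we have $\ue_K\le\epsilon$, while every test has risk at least
\[
\tfrac13(\eta R/K)^K=\epsilon R/(9K^K).
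\]
As $N\to\infty$ with $K$ fixed, $\epsilon\to0$ and $L=O(N\ln N)$. Hence $R/(9K^K)\ge L^\gamma$ for all large $N$. \qed

\end{document}
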